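\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\LARGE\bf A Phragm\'en--Lindel\"of theorem for harmonic maps between negatively curved manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the growth rate at which uniqueness fails in the Dirichlet problem at infinity for harmonic maps between pinched Hadamard manifolds. The boundary values are those of an arbitrary quasi-isometric map. We show that a harmonic map which attains them continuously, and grows more slowly than the reciprocal of the Green function, is the quasi-isometric solution of Markovi\'c and Benoist--Hulin. On hyperbolic $m$-space this allows growth $o(e^{(m-1)r})$, whereas the earlier uniqueness theorems concern maps of linear growth. The rate is sharp for every such boundary map. As an application, a harmonic self-map of the disk with quasisymmetric boundary values and Hopf differential $o((1-|z|)^{-4})$ is quasiconformal.
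\end{abstract}

\section{Introduction}

Let $X$ be a pinched Hadamard manifold, that is, a complete simply connected manifold of dimension $m\ge2$ whose sectional curvature lies between two negative constants. By a classical theorem of Anderson \cite{An} and Sullivan \cite{Su}, every continuous function on the sphere at infinity $\partial X$ has a harmonic extension to $X$. It is unique by the maximum principle.

Now let $Y$ be a second pinched Hadamard manifold and let $\varphi:\partial X\to\partial Y$ be continuous. By a {\em harmonic extension} of $\varphi$ we mean a harmonic map $f:X\to Y$ such that
\[
\lim_{x\to\xi}f(x)=\varphi(\xi)\qquad\mbox{for every }\xi\in\partial X .
\]
The distance between two harmonic extensions is subharmonic, but it need not be bounded, so the maximum principle no longer gives uniqueness.

In 1993, Li and Tam \cite{LT1,LT2} treated real hyperbolic spaces and $C^1$ maps $\varphi$ with nowhere vanishing differential. They proved that there is exactly one harmonic extension which is $C^1$ up to the boundary. They also proved that a quasiconformal harmonic diffeomorphism of $\mathbb H^2$ is determined by its boundary values. On the other hand, they observed that the maps
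\begin{equation}\label{LT}
f_t(x,y)=\Big(x,\frac{\sinh ty}{t}\Big),\qquad t>0,
\end{equation}
of the upper half-plane are all harmonic extensions of the identity. Economakis \cite{Ec} gave similar examples in higher dimensions. For non-unique extensions of other circle homeomorphisms, see the recent preprint \cite{Pre}.

Schoen \cite{Sc} and Li and Wang \cite{LW1} conjectured that every quasi-isometry of a rank one symmetric space lies at bounded distance from a unique harmonic map. Uniqueness in this class was proved in \cite{LW1}. Existence is due to Markovi\'c \cite{M1,M2}, Lemm and Markovi\'c \cite{LM}, and Benoist and Hulin \cite{BH1}. The general result, which we shall use, is \cite[Theorem 1.1]{BH2}: {\em every quasi-isometric map between pinched Hadamard manifolds lies at bounded distance from exactly one harmonic map.} Here a quasi-isometric map need not be coarsely onto. For more general targets, see \cite{SW,RS}.

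These results leave open the question raised by (\ref{LT}): within what class of maps does the Dirichlet problem at infinity have only one solution? In the uniqueness theorems above, $d(f(x),f(o))$ grows at most linearly in $r=d(o,x)$, while the maps (\ref{LT}) grow like $e^r$. To our knowledge, the range in between has not been treated. We find the exact threshold. Fix $o\in X$, let $G$ be the minimal positive Green function of $X$, and put
\[
\Lambda_o(f)=\limsup_{x\to\infty}\,G(o,x)\,d(f(x),p)\in[0,\infty].
\]
This number does not depend on $p\in Y$. By Harnack's inequality, its vanishing does not depend on $o$. Let $K_o(x,\xi)$ be the Martin kernel of $X$.\\

\noindent{\bf Main Theorem.} {\em Let $X$ and $Y$ be pinched Hadamard manifolds, let $\varphi:\partial X\to\partial Y$ be the boundary map of a quasi-isometric map, and let $h$ be its quasi-isometric harmonic extension.

{\rm (i)} If $f$ is a harmonic extension of $\varphi$ and $\Lambda_o(f)=0$, then $f=h$.

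{\rm (ii)} For every $\xi\in\partial X$ and $\kappa>0$ there is a harmonic extension $f$ of $\varphi$ such that $d(f,h)\le\kappa K_o(\cdot,\xi)$ on $X$, and $d(f,h)/K_o(\cdot,\xi)\to\kappa$ along the ray from $o$ to $\xi$. It satisfies $C^{-1}\kappa\le\Lambda_o(f)\le C\kappa$, where $C$ depends only on $X$.}\\

For $X=\mathbb H^m$ the hypothesis in (i) reads $d(f(x),p)=o(e^{(m-1)r})$. No regularity at infinity beyond continuity is assumed. By (ii), the condition $\Lambda_o(f)=0$ cannot be weakened to $\Lambda_o(f)\le\varepsilon$ for any $\varepsilon>0$ and any of these boundary maps. Note that $\varphi$ is injective. We do not treat the non-injective $C^1$ data allowed in \cite{LT1,LT2}.

The main analytic step is an interior estimate for harmonic extensions, Theorem 3.1. Its proof uses the subharmonic functions $\dist(f,Z)$ for a sequence of convex sets $Z$. Such functions were used by Li and Wang \cite{LW2} to study images of harmonic maps. The injectivity of $\varphi$ makes them vanish at infinity outside smaller and smaller sets. We show that in passing from one function to the next, only a summable fraction of its size relative to the Martin kernel is lost. Applications are given in Section 4.

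\section{Preliminaries}

After multiplying the two metrics by constants, we may assume that the curvatures of $X$ and $Y$ lie in $[-b^2,-1]$. Unless otherwise stated, the letter $C$ denotes positive constants which depend only on $m$ and $b$. In particular they do not depend on base points. We write $\overline X=X\cup\partial X$.

The Gromov product
\[
(x|y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big)
\]
extends continuously to a map $\overline X\times\overline X\to[0,\infty]$, and $(x|y)_o\le d(o,x)=(x|x)_o$. By \cite{NS}, in curvature at most $-1$ the function $\rho(x,y)=e^{-(x|y)_o}$ satisfies
\begin{equation}\label{tri}
\rho(x,z)\le\rho(x,y)+\rho(y,z).
\end{equation}
In particular,
\begin{equation}\label{hyp}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-1 .
\end{equation}
The same holds in $Y$.

A continuous convex function composed with a harmonic map is subharmonic. We apply this to the distance from a closed convex subset of $Y$, and to the distance function on $Y\times Y$. We use the maximum principle in the following form. Let $\Omega\subset X$ be open, and let $w$ be subharmonic in $\Omega$ and continuous up to its boundary in $X$. If $w\le0$ on that boundary, and $\limsup w\le0$ at every point of $\partial X$ in the closure of $\Omega$, then $w\le0$ in $\Omega$.\\

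\noindent{\bf Lemma 2.1.} {\em Let $o\in X$, $a\in\overline X$, $s\ge0$, and $g(x)=(x|a)_o$.

{\rm (a)} There is $\lambda=\lambda(b)$ such that the closed convex hull of each of the sets $\{g\le s\}$ and $\{g\ge s\}$ in $X$ lies in the $\lambda$-neighborhood of that set. The same holds in $Y$.

{\rm (b)} There are continuous superharmonic functions $\beta_s^\pm:X\to[0,1]$ with
\[
\beta_s^+=1\ \mbox{ on }\{g\ge s\},\qquad \beta_s^+\le Ce^{-(s-g)/2},
\]
\[
\beta_s^-=1\ \mbox{ on }\{g\le s\},\qquad \beta_s^-\le Ce^{-(g-s)/2}.
\]}

\noindent{\bf Proof.} The function $g$ is $1$-Lipschitz. It is nondecreasing along geodesics issuing from $o$, and along geodesics ending at $a$. So the two sets are star-shaped about $o$ and $a$ respectively. Since triangles are thin, both sets are quasiconvex with a universal constant. By a theorem of Bowditch \cite[\S2.5]{Bo}, based on \cite{An}, the convex hull of a quasiconvex set lies within a distance of it which depends only on $b$ and the quasiconvexity constant. This gives (a).

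Let $Z$ be one of the two hulls. If it is empty, take $\beta=0$. Otherwise put $d_Z=\dist(\cdot,Z)$ and
\[
\beta=\min\{1,e^{(1-d_Z)/2}\}.
\]
The stated bounds follow from (a). Let $x\notin Z$, and let $x'$ be its nearest point in $Z$. Let $\Sigma$ be the hypersurface formed by the geodesics through $x'$ orthogonal to $[x',x]$. Then $Z$ lies on the closed side of $\Sigma$ opposite to $x$. Hence $d_Z\ge d_\Sigma$ near $x$, with equality at $x$. The second fundamental form of $\Sigma$ vanishes at $x'$, which is the unique point of $\Sigma$ nearest to $x$. So $d_\Sigma$ is smooth near $x$, and the Riccati comparison theorem gives $\Delta d_\Sigma(x)\ge\tanh d_Z(x)$. Thus $e^{-d_Z/2}$ is superharmonic in the barrier sense, hence superharmonic, wherever $\tanh d_Z>1/2$. This open set contains $\{d_Z\ge1\}$, so $\beta$ is superharmonic on $X$.\hfill$\Box$\\

Next we recall the potential theory of $X$, due to Anderson and Schoen \cite{AS} and Ancona \cite{Anc}.

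\medskip
\noindent(P1) The limit $K_o(x,\xi)=\lim_{y\to\xi}G(x,y)/G(o,y)$ exists and is continuous on $X\times\partial X$. It is positive and harmonic in $x$, and tends to $0$ as $x$ tends to any point of $\partial X\setminus\{\xi\}$. There is a probability measure $\sigma_o$ on $\partial X$ such that the harmonic extension of each $\chi\in C(\partial X)$ is $\int\chi(\zeta)K_o(\cdot,\zeta)\,d\sigma_o(\zeta)$.

\medskip
\noindent(P2) (Ancona's inequality.) If $d(o,x)\ge1$, then $G(o,x)K_o(x,\xi)\le C$ for all $\xi$. If moreover $x$ lies on the ray $[o,\xi)$, then $G(o,x)K_o(x,\xi)\ge C^{-1}$.

\medskip
\noindent(P3) (Harnack inequality at infinity.) Let $U_s=\{x\in X:(x|\xi)_o>s\}$, where $s\ge0$. Let $u,v$ be positive harmonic functions on $U_s$ which tend to $0$ at every $\zeta\in\partial X$ with $(\zeta|\xi)_o>s$. Then $\sup u/v\le C\inf u/v$ on $U_{s+\ell_0}$, where $\ell_0=\ell_0(m,b)$.

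\medskip
In \cite{AS}, (P3) is stated for cones. The form above follows because $U_s$ contains a cone of angle $\pi/4$ about the ray to $\xi$, whose truncated subcone of angle $\pi/8$ contains $U_{s+\ell_0}$.

Put $W(x)=\max_\xi K_o(x,\xi)$. The gradient estimate of Cheng and Yau \cite{CY} gives $|\nabla\log K_o(\cdot,\xi)|\le N$, with $N=N(m,b)\ge1$. Comparison with $\mathbb H^m$ gives $G(o,x)\le Ce^{-d(o,x)}$ for $d(o,x)\ge1$. Together with (P2), these facts yield
\begin{equation}\label{W1}
C^{-1}\le G(o,x)W(x)\le C\quad\mbox{if }d(o,x)\ge1,\qquad W(x)\le e^{Nd(x,x')}W(x'),
\end{equation}
\begin{equation}\label{W2}
K_o(x,\xi)\ge C^{-1}W(x)\quad\mbox{and}\quad K_o(x,\xi)\ge C^{-1}e^{d(o,x)}\qquad\mbox{if }x\in[o,\xi).
\end{equation}

We finish this section with the well-known H\"older continuity of the Martin kernel \cite{AS}, in the uniform form that we need.\\

\noindent{\bf Lemma 2.2.} {\em There is $\alpha=\alpha(m,b)>0$ such that, if $t>\ell_0$ and $(\xi|\xi')_o\ge(x|\xi)_o+t$, then}
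\[
|\log K_o(x,\xi)-\log K_o(x,\xi')|\le Ce^{-\alpha t}.
\]

\noindent{\bf Proof.} Let $s=(x|\xi)_o$, $u=G(x,\cdot)$ and $v=G(o,\cdot)$. Let $M_k$ and $\mu_k$ be the supremum and infimum of $u/v$ on $U_{s+k\ell_0}$. By (P3), $M_1\le C\mu_1$. Applying (P3) to $u-\mu_kv$ and $v$ gives
\[
M_{k+1}-\mu_{k+1}\le(1-C^{-1})(M_k-\mu_k).
\]
If $t>k\ell_0$, then both $K_o(x,\xi)$ and $K_o(x,\xi')$ lie in $[\mu_k,M_k]$. The lemma follows.\hfill$\Box$

\section{The Proof of the Main Theorem}

Part (i) of the Main Theorem rests on the following estimate. Its hypothesis on $\varphi$ involves only one pair of base points.\\

\noindent{\bf Theorem 3.1.} {\em Let $o\in X$, $p\in Y$, $L\ge1$ and $A\ge0$. Suppose that $\varphi:\partial X\to\partial Y$ is continuous and satisfies
\begin{equation}\label{star}
(\varphi(\xi)|\varphi(\xi'))_p\le L\,(\xi|\xi')_o+A\qquad\mbox{for all }\xi,\xi'\in\partial X .
\end{equation}
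Then every harmonic extension $f$ of $\varphi$ satisfies
\[
d(f(o),p)\le 8A+D_*+C\Lambda_o(f),
\]
where $D_*$ depends only on $m$, $b$ and $L$.}\\

The growth of $f$ enters through a lemma on subharmonic functions. The first half of its proof is a version of the classical argument of Domar \cite{Do} and Carleson \cite{Ca}. From now on we write $K=K_o$.\\

\noindent{\bf Lemma 3.2.} {\em There is $\ell=\ell(m,b)\ge1$ with the following property. Let $\xi\in\partial X$, $s\ge\ell$ and $\varepsilon>0$. Let $v\ge0$ be a continuous subharmonic function on $X$ which vanishes near every $\zeta\in\partial X$ with $(\zeta|\xi)_o<7s$. Suppose that $v(x)\le\varepsilon W(x)$ whenever $d(o,x)\ge s$. Then}
\[
v(z)\le C\varepsilon K(z,\xi)\qquad\mbox{\em whenever }(z|\xi)_o\le s .
\]

\noindent{\bf Proof of Lemma 3.2.} Let $g=(\cdot|\xi)_o$, let $\gamma$ be the unit speed ray from $o$ to $\xi$, and put $q=\gamma(4s)$ and $R=e^{-4s}$. We first show that
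\begin{equation}\label{shell}
v\le C\varepsilon W(q)\qquad\mbox{on }\{g=4s\}.
\end{equation}
Define on $\overline X$ the function
\[
\tau(x)=\max\Big\{0,\ \frac12-\frac{|\rho(x,\xi)-R|}{R}\Big\}.
\]
On its support we have $|g-4s|\le1$. So for $x\in X$ in this support, (\ref{hyp}) gives $(x|q)_o\ge4s-2$, that is, $d(x,q)\le d(o,x)-4s+4$. Since $\rho(x,x)=e^{-d(o,x)}$, it follows from (\ref{W1}) that
\begin{equation}\label{rough}
v(x)\le M\Big(\frac{R}{\rho(x,x)}\Big)^N,\qquad M=e^{4N}\varepsilon W(q).
\end{equation}

The function $\tau^Nv$ has compact support in $X$. We may assume that it has a positive maximum, attained at $x$. Put $t=R\tau(x)/2$ and $V=\{y\in X:\rho(y,x)<t\}$. By (\ref{tri}), we have $\tau\ge\tau(x)/2$ on the closure of $V$ in $\overline X$. Hence $v\le2^Nv(x)$ on $V$, and $v$ vanishes near the ideal points of that closure.

Suppose that $\rho(x,x)<\theta t$, where $\theta\in(0,1)$. Then $x\in V$. Let $\beta^-$ be the function of Lemma 2.1 for $(\cdot|x)_o$ at the level $\log(1/t)$. The maximum principle in $V$ gives
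\[
v(x)\le2^Nv(x)\beta^-(x)\le2^NC\theta^{1/2}v(x).
\]
Fix $\theta=\theta(m,b)$ so small that this is impossible. Then $\rho(x,x)\ge\theta t$, and (\ref{rough}) gives $\max\tau^Nv\le(2/\theta)^NM$. As $\tau=1/2$ on $\{g=4s\}$, this proves (\ref{shell}).

Now choose a continuous $\chi:\partial X\to[0,1]$ with $\chi=1$ where $g\ge4s-\ell$, and $\chi=0$ where $g\le4s-\ell-1$. Let $H$ be its harmonic extension. The maximum principle in $\{g>4s-\ell\}$ gives $1-H\le\beta^-_{4s-\ell}$, where the barrier is now the one for $g$. So $H\ge1/2$ on $\{g=4s\}$ if $\ell$ is large. By (\ref{shell}) and the maximum principle in $\{g<4s\}$,
\begin{equation}\label{vH}
v(z)\le C\varepsilon W(q)H(z).
\end{equation}
If $\ell$ is large, then Lemma 2.2 and the integral formula in (P1) give
\[
\tfrac12H(o)K(y,\xi)\le H(y)\le2H(o)K(y,\xi)\qquad\mbox{whenever }g(y)\le4s-2\ell .
\]
Fix such an $\ell$. Take $y=\gamma(4s-2\ell)$ in the left inequality. Since $H\le1$, we obtain from (\ref{W1}) and (\ref{W2}) that $H(o)\le C/W(q)$. The right inequality with $y=z$, together with (\ref{vH}), now proves the lemma.\hfill$\Box$\\

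\noindent{\bf Proof of Theorem 3.1.} Write $D(x)=d(f(x),p)$. We assume that
\[
D(o)\ge\max\{8A,D_*\}
\]
and prove that $D(o)\le C\Lambda_o(f)$. The constant $D_*$ is chosen so large that the finitely many inequalities below which are said to hold ``for $D_*$ large'' are valid.

\medskip
{\em Step 1. A subharmonic function attached to a point.} Let $z\in X$ satisfy $D(z)\ge D(o)$. Put
\[
j(z)=A+\sqrt{D(z)},\qquad s(z)=\frac{\sqrt{D(z)}}{8L}.
\]
Let $Z$ be the closed convex hull of $\{y\in Y:(y|f(z))_p\le j(z)\}$, and define
\[
v_z=\dist(f(\cdot),Z),\qquad E_z=\{\zeta\in\partial X:(\varphi(\zeta)|f(z))_p\ge j(z)\}.
\]
The function $v_z$ is subharmonic. Since $p\in Z$, we have $0\le v_z(x)\le D(x)$. Since $(f(z)|f(z))_p=D(z)$, Lemma 2.1(a) gives, for $D_*$ large,
\begin{equation}\label{vz}
v_z(z)\ge D(z)-A-\sqrt{D(z)}-\lambda\ge\tfrac12D(z).
\end{equation}
As $f$ attains its boundary values continuously, $v_z$ vanishes near every point of $\partial X\setminus E_z$. So $E_z$ is not empty, by (\ref{vz}) and the maximum principle.

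By (\ref{star}), for $D_*$ large,
\begin{equation}\label{small}
(\varphi(\zeta)|\varphi(\zeta'))_p\ge j(z)-2\quad\Longrightarrow\quad(\zeta|\zeta')_o\ge7s(z).
\end{equation}
By (\ref{hyp}), this applies to any two points of $E_z$. Consequently,
\begin{equation}\label{van}
\mbox{if $\xi\in E_z$, then $v_z$ vanishes near every $\zeta\in\partial X$ with $(\zeta|\xi)_o<7s(z)$.}
\end{equation}

\medskip
{\em Step 2. Passing to the next point.} Call a pair $(z,\xi)$ {\em admissible} if
\[
D(z)\ge D(o),\qquad \xi\in E_z,\qquad (z|\xi)_o\le s(z).
\]
We claim that for every admissible pair $(z,\xi)$ there is an admissible pair $(z',\xi')$ such that $D(z')\ge16D(z)$ and
\begin{equation}\label{step}
\frac{D(z')}{K(z',\xi')}\ge\Big(1-\frac{A}{D(z)}-\frac{3}{\sqrt{D(z)}}\Big)\frac{D(z)}{K(z,\xi)} .
\end{equation}

Write $D,j,s$ for $D(z),j(z),s(z)$, and let $g=(\cdot|\xi)_o$. Consider the subharmonic function
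\[
w=v_z-\mu K(\cdot,\xi)-16D\,\beta^+_{2s},\qquad \mu=\frac{D-A-2\sqrt D}{K(z,\xi)}>0 .
\]
By (\ref{vz}) and $g(z)\le s$, we have for $D_*$ large
\[
w(z)\ge\sqrt D-\lambda-16CDe^{-s/2}>0 .
\]
By (\ref{van}), $w$ is negative near the ideal points of the closure of $\{g<2s\}$. The maximum principle therefore gives a point $z'\in X$ with $g(z')=2s$ and $w(z')>0$. There $\beta^+_{2s}=1$, so
\begin{equation}\label{next}
D(z')\ge v_z(z')>\mu K(z',\xi)+16D .
\end{equation}
In particular $j(z')>j$ and $s(z')\ge4s$.

Choose any $\xi'\in E_{z'}$. Since $v_z(z')>0$, each of the products
\[
(\varphi(\xi')|f(z'))_p,\qquad(f(z')|f(z))_p,\qquad(f(z)|\varphi(\xi))_p
\]
is at least $j$. By (\ref{hyp}) and (\ref{small}), we get $(\xi|\xi')_o\ge7s$. As $(z'|\xi)_o=2s$, a further use of (\ref{hyp}) gives, for $D_*$ large,
\[
(z'|\xi')_o\le2s+1\le s(z').
\]
Thus $(z',\xi')$ is admissible. Lemma 2.2 with $t=5s$ gives, for $D_*$ large,
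\[
K(z',\xi)\ge(1-D^{-1/2})K(z',\xi').
\]
Together with (\ref{next}), this proves (\ref{step}).

\medskip
{\em Step 3. Iteration.} Let $z_0=o$ and choose $\xi_0\in E_o$. This pair is admissible, and $K(z_0,\xi_0)=1$. Step 2 produces admissible pairs $(z_k,\xi_k)$ with $D(z_k)\ge16^kD(o)$. For $D_*$ large,
\[
\sum_{k\ge0}\Big(\frac{A}{D(z_k)}+\frac{3}{\sqrt{D(z_k)}}\Big)\le\frac2{15}+\frac4{\sqrt{D_*}}\le\frac12 .
\]
So (\ref{vz}) and (\ref{step}) give, for every $k$,
\begin{equation}\label{low}
v_{z_k}(z_k)\ge\tfrac12D(z_k)\ge\tfrac14D(o)\,K(z_k,\xi_k).
\end{equation}

We may assume that $\Lambda_o(f)<\infty$. Put
\[
\varepsilon_k=\sup\{D(x)/W(x):d(o,x)\ge s(z_k)\}.
\]
Since $s(z_k)\to\infty$, (\ref{W1}) gives $\lim\varepsilon_k\le C\Lambda_o(f)$. By (\ref{van}), Lemma 3.2 applies to $v_{z_k}$ for large $k$ and gives
\[
v_{z_k}(z_k)\le C\varepsilon_kK(z_k,\xi_k).
\]
Comparing with (\ref{low}) and letting $k\to\infty$, we obtain $D(o)\le C\Lambda_o(f)$.\hfill$\Box$\\

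\noindent{\bf Proof of the Main Theorem.} (i) Since $h$ is quasi-isometric, there are $L$ and $A$ such that
\[
(h(x_1)|h(x_2))_{h(x)}\le L\,(x_1|x_2)_x+A\qquad\mbox{for all }x,x_1,x_2\in X ;
\]
see \cite[Lemma 2.2]{BH2}. Letting $x_1$ and $x_2$ tend to $\partial X$, we see that (\ref{star}) holds for every pair of base points $(x,h(x))$, with the same $L$ and $A$. Also $\Lambda_x(f)=0$ for every $x$. Theorem 3.1 gives $d(f(x),h(x))\le8A+D_*$ on $X$. By the uniqueness statement in \cite[Theorem 1.1]{BH2}, $f=h$.

\medskip
(ii) Put $p=h(o)$, $\eta=\varphi(\xi)$, $P=K(\cdot,\xi)$ and $g=(\cdot|\xi)_o$. Let $c$ be the unit speed ray from $p$ to $\eta$, and let
\[
B(y)=\lim_{t\to\infty}\big(t-d(y,c(t))\big)
\]
be its Busemann function. It is concave and of class $C^2$, with $|\nabla B|=1$ \cite{HI}. Its gradient flow $\Phi_t$ moves each point a distance $t$ towards $\eta$. Define the $C^1$ map
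\[
F(x)=\Phi_{\kappa P(x)}(h(x)).
\]
Let $X_R$ be the ball of radius $R$ about $o$, and let $f_R:X_R\to Y$ be the harmonic map with boundary values $F$ \cite{HKW}. The function $d(f_R,h)$ is subharmonic and equals $\kappa P$ on $\partial X_R$. Hence
\begin{equation}\label{upper}
d(f_R,h)\le\kappa P\qquad\mbox{on }X_R .
\end{equation}
By Cheng's gradient estimate \cite{Ch} and elliptic regularity, the maps $f_R$ converge locally uniformly, along a sequence $R\to\infty$, to a harmonic map $f$ with $d(f,h)\le\kappa P$.

We check the boundary values. If $x\to\zeta\in\partial X\setminus\{\xi\}$, then $P(x)\to0$, so $f(x)\to\varphi(\zeta)$. To treat $\xi$, fix $j>0$. Let $S_j=\{y\in Y:(y|\eta)_p\ge j\}$, and let $Z_j$ be its closed convex hull. Choose $s$ so that $h$ maps $\{g\ge s\}$ into $S_j$. Then so does $F$, because $\Phi_t(S_j)\subset S_j$ for $t\ge0$. By (P1), $\kappa P$ is bounded on $\{g=s\}$, say by $M$. The subharmonic function $\dist(f_R,Z_j)$ vanishes on $\partial X_R\cap\{g\ge s\}$, and by (\ref{upper}) it is at most $M$ on $X_R\cap\{g=s\}$. It is therefore at most $M\beta^-_s$ on $X_R\cap\{g>s\}$. Letting $R\to\infty$, we see that $\dist(f(x),Z_j)\to0$ as $x\to\xi$. By Lemma 2.1(a),
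\[
\liminf_{x\to\xi}\,(f(x)|\eta)_p\ge j-\lambda .
\]
As $j$ is arbitrary, $f(x)\to\eta$. So $f$ is a harmonic extension of $\varphi$.

It remains to bound $d(f,h)$ from below. For this we use the superharmonicity of $B\circ f_R$, which also underlies the horoball Liouville theorems of Shen \cite{Sh} and of Cao, Shen and Zhu \cite{CSZ}. We work in $\Omega=\{P>1\}$, and first show that
\begin{equation}\label{horo}
d(o,x)\le C(1+g(x))\qquad\mbox{whenever }P(x)\ge1 .
\end{equation}
Let $a=(o|\xi)_x=d(o,x)-g(x)$, and let $x'$ be the point of $[x,\xi)$ at distance $a$ from $x$. By (\ref{hyp}) at the base point $x$, we have $(o|x')_x\ge a-1$, that is, $d(o,x')\le g(x)+2$. Using (\ref{W2}) at the base point $x$, we get
\[
P(x)=\frac{P(x')}{K_x(x',\xi)}\le Ce^{N(g(x)+2)}e^{-a},
\]
and (\ref{horo}) follows.

By Lemma 2.1, the series $S=\sum_{k=0}^\infty\beta_k^+$ converges locally uniformly to a superharmonic function with
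\[
\max\{1,g\}\le S\le g+C .
\]
The map $h$ has linear growth and $|B|\le d(\cdot,p)$. So by (\ref{horo}) there is a constant $C_1$, depending on $h$, such that $|B\circ h|\le C_1S$ on $\{P\ge1\}$. Consider the superharmonic function
\[
u=B\circ f_R-\kappa P+(C_1+2\kappa)S\qquad\mbox{on }\Omega\cap X_R .
\]
On $\partial X_R$ we have $B\circ f_R=B\circ h+\kappa P$. Where $P=1$ we have $B\circ f_R\ge B\circ h-\kappa$, by (\ref{upper}). Thus $u\ge0$ on the boundary of $\Omega\cap X_R$, and hence inside. Letting $R\to\infty$, we obtain
\[
d(f,h)\ge B\circ f-B\circ h\ge\kappa P-2(C_1+\kappa)S\qquad\mbox{on }\Omega .
\]
Along $[o,\xi)$ the function $S$ grows linearly, while $P$ grows exponentially by (\ref{W2}). Therefore $d(f,h)/P\to\kappa$ along this ray. Finally $\Lambda_o(h)=0$, so the two bounds for $\Lambda_o(f)$ follow from (P2).\hfill$\Box$

\section{Applications}

In this section we give three consequences of the results above. The first replaces the growth of the map by that of its differential.\\

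\noindent{\bf Theorem 4.1.} {\em Let $\varphi$ and $h$ be as in the Main Theorem, and let $f$ be a harmonic extension of $\varphi$. If $G(o,x)\,|df|(x)\to0$ as $x\to\infty$, then $f=h$. In particular, this holds if the energy density of $f$ is bounded or grows subexponentially.}\\

\noindent{\bf Proof.} Let $\varepsilon>0$. By (\ref{W1}), $|df|\le\varepsilon W$ outside some ball. Let $x=\gamma(r)$, where $\gamma$ is the unit speed ray from $o$ to a point $\xi$. For $0\le t\le r$, (\ref{W2}) at the base point $\gamma(t)$ gives $K(x,\xi)\ge C^{-1}e^{r-t}K(\gamma(t),\xi)$. Hence
\[
W(\gamma(t))\le CK(\gamma(t),\xi)\le C^2e^{t-r}W(x).
\]
Integrating along $\gamma$, we get $d(f(x),f(o))\le C_\varepsilon+C^2\varepsilon W(x)$, with $C_\varepsilon$ independent of $x$. So $\Lambda_o(f)=0$, and the Main Theorem applies.\hfill$\Box$\\

In dimension two the criterion can be expressed through the Hopf differential. Let $\mathbb D$ be the unit disk with its metric of curvature $-1$.\\

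\noindent{\bf Theorem 4.2.} {\em Let $f:\mathbb D\to\mathbb D$ be a harmonic extension of a quasisymmetric homeomorphism of the circle, with Hopf differential $\psi\,dz^2$. If
\[
(1-|z|)^4|\psi(z)|\to0\qquad\mbox{as }|z|\to1,
\]
then $f$ is a quasiconformal diffeomorphism, and $(1-|z|)^2|\psi(z)|$ is bounded.}\\

The exponent $4$ is optimal. Transferred to the disk, the map $f_t$ in (\ref{LT}) has $\psi=t^2(1-z)^{-4}$, and it is not quasiconformal.\\

\noindent{\bf Proof.} Let $\|\psi\|$ be the hyperbolic norm of the Hopf differential, and let $r$ be the distance from the origin. The hypothesis says that $\|\psi\|=o(e^{2r})$. The holomorphic and antiholomorphic energy densities $\mathcal H$ and $\mathcal L$ of $f$ satisfy $\mathcal H\mathcal L=\|\psi\|^2$. Away from their zeros they satisfy the Bochner formulas \cite{SY}
\[
\Delta\log\mathcal H=2\mathcal H-2\mathcal L-2,\qquad\Delta\log\mathcal L=2\mathcal L-2\mathcal H-2 .
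\]
Let $U$ be the ball of radius $1$ about a point $x$. The complete conformal metric of curvature $-1$ on $U$ is $\omega$ times the metric of $\mathbb D$, where $\omega\ge1$ and $\Delta\log\omega=2\omega-2$. The function $\omega$ tends to infinity at $\partial U$, and $\omega(x)$ is an absolute constant.

Unless $\mathcal H$ vanishes identically on $U$, the quotient $\mathcal H/\omega$ has a positive interior maximum. There $\mathcal H-\mathcal L\le\omega$. Hence $\mathcal H^2\le\omega\mathcal H+\|\psi\|^2$, and so $\mathcal H\le\omega+\|\psi\|$ at that point. It follows that
\[
\mathcal H(x)\le\omega(x)\big(1+\sup_U\|\psi\|\big).
\]
The same argument applies to $\mathcal L$. Thus $|df|=o(e^r)$, and Theorem 4.1 shows that $f$ is the quasi-isometric harmonic extension of its boundary values. This is the quasiconformal diffeomorphism of Markovi\'c \cite{M2}. Its differential is bounded by Cheng's estimate \cite{Ch}, and hence so is $\|\psi\|$.\hfill$\Box$\\

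Finally, Theorem 3.1 gives a gap in the possible growth rates for boundary maps which need not come from quasi-isometric maps. Condition (\ref{star}) for a single pair of base points says that $\varphi$ is injective and that its inverse is H\"older continuous with exponent $1/L$ in the visual metrics.\\

\noindent{\bf Theorem 4.3.} {\em Let $\varphi:\partial X\to\partial Y$ be continuous and satisfy {\rm (\ref{star})} for one pair $(o,p)$. Let $f$ be a harmonic extension of $\varphi$. Then either $\Lambda_o(f)>0$, or}
\[
d(f(x),p)\le8L\,d(o,x)+8A+D_*\qquad\mbox{\em for all }x\in X .
\]

\noindent{\bf Proof.} We have $(\xi|\xi')_o\le(\xi|\xi')_x+d(o,x)$. So (\ref{star}) holds for the pair $(x,p)$, with $A$ replaced by $A+L\,d(o,x)$. If $\Lambda_o(f)=0$, then $\Lambda_x(f)=0$, and Theorem 3.1 gives the inequality.\hfill$\Box$

\end{document}
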